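\documentclass[10pt, a4paper, reqno, oneside]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\fK}{\mathsf{K}}
\newcommand{\fSO}{\mathsf{SO}}
\newcommand{\fSU}{\mathsf{SU}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gm}{\mathfrak{m}}
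\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}

\title[High energy levels in cohomogeneity one]{High energy levels of the scalar curvature functional in cohomogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ohm and Kerr asked whether the high energy levels of the scalar curvature functional can be disconnected on a compact cohomogeneity one manifold. We show that this never happens on the space of all invariant metrics, but that it does happen on the space of invariant Yamabe metrics: in every dimension $n\geq 7$ there is a simply connected example for which all the high energy levels have infinitely many components. More generally, for a class of cohomogeneity one manifolds, we show that the high superlevel sets of the equivariant Yamabe constant carry all the homology of a space of paths in the simplicial complex of the principal orbit.
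\end{abstract}

\maketitle

\section{Introduction}

Let $\fG$ be a compact Lie group acting on a closed connected manifold $M$ of dimension $n\geq3$. We denote by $\cM^{\fG}$ the space of $\fG$-invariant Riemannian metrics of volume one, with the $C^\infty$-topology. The invariant Einstein metrics of volume one are the critical points of the {\it scalar curvature functional}
$$\cS:\cM^{\fG}\to\bR \, , \qquad \cS(g):=\int_M\scal(g)\,d\!\vol_g \, .$$
Its {\it high energy levels} are the sets $\{\cS>c\}$ with $c$ large. \smallskip

For transitive actions, the topology of these sets is a main source of existence results. Wang and Ziller \cite{WZ} determined when $\cS$ is bounded from above and proper. B\"ohm, Wang and Ziller \cite{BWZ} gave a criterion, in terms of a graph of intermediate subalgebras, for the high energy levels to be disconnected, and obtained Einstein metrics by a mountain pass argument. B\"ohm \cite{Bo2} replaced the graph by a simplicial complex, and Graev \cite{Gr} by a nerve. An account of this theory is given by B\"ohm and Kerr in \cite{BK}. In cohomogeneity one, Einstein metrics have mostly been found by ODE methods (see e.g. \cite{Bo1}), and the list of open problems in \cite{BK} includes the following. \smallskip

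\noindent{\bf Question (B\"ohm--Kerr).} {\it Does there exist a compact cohomogeneity one manifold such that the high energy levels of the scalar curvature functional are disconnected?} \smallskip

In this paper we answer this question. When the action is not transitive, there are three natural domains for $\cS$, namely
$$\cY^{\fG}\subset\cC^{\fG}\subset\cM^{\fG} \, .$$
Here $\cC^{\fG}$ consists of the metrics of constant scalar curvature. The space $\cY^{\fG}$ consists of the {\it $\fG$-Yamabe metrics}, i.e. those $g$ for which $\cS(g)$ equals the {\it equivariant Yamabe constant}
$$Y_{\fG}(g):=\inf\{\cS(g'): g'\in\cM^{\fG} \text{ is conformal to } g\} \, .$$
For a transitive action the three spaces coincide and $Y_{\fG}=\cS$. We treat all of them. On the largest one the answer is negative, for an elementary reason.

\begin{thmint} \label{MAIN-A}
If the action of $\fG$ on $M$ is not transitive, then $\{g\in\cM^{\fG}:\cS(g)>c\}$ is weakly contractible for every $c\in\bR$. In particular, it is connected.
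\end{thmint}

The proof rests on the classical fact that $\cS$ increases under small, rapidly oscillating conformal changes. Passing to $\cY^{\fG}$, or to the functional $Y_{\fG}$, is the usual way to remove these directions. Our main result is that the answer then becomes positive.

\begin{thmint} \label{MAIN-B}
Let $n\geq7$ and let $\fG=\fSO(3)\times\fSO(3)\times\fSO(n-4)$ act in the standard way, with cohomogeneity one, on $M=S^5\times S^{n-5}$. There exists $c_0>0$ such that, for every $c\geq c_0$, each of the sets
$$\{g\in\cY^{\fG}:\cS(g)>c\} \, , \qquad \{g\in\cM^{\fG}:Y_{\fG}(g)>c\}$$
has infinitely many connected components.
\end{thmint}

The components are distinguished by a winding number. The principal orbits are products of three round spheres, and we prove that if $Y_{\fG}(g)$ is large, then on no orbit are the three suitably normalized radii equal. The radii therefore trace a curve in the complement of a line in $\bR^3$. Nothing of this kind occurs on a homogeneous space, where the energy levels are semialgebraic and have finitely many components. \smallskip

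Theorem \ref{MAIN-B} is a special case of a general statement. Consider a cohomogeneity one manifold with group diagram $\fH\subset\fK_\pm\subset\fG$ which is of {\it diagonal type} (see Definition \ref{diagtype}). This holds, for instance, if $\fG$ and $\fH$ are connected and of the same rank, and the two non-principal orbits are singular and are not points. Let $\Delta$ be the simplicial complex of flags of subalgebras lying strictly between $\gh$ and $\gg$ (cf. \cite{Bo2}). The Lie algebras $\gk_\pm$ are vertices of $\Delta$, and we denote by $\cP$ the space of continuous paths $[0,1]\to\Delta$ from $\gk_-$ to $\gk_+$.

\begin{thmint} \label{MAIN-C}
Let $M$ be a cohomogeneity one manifold of diagonal type. There exist $c_0>0$ and a continuous, conformally invariant map
$$\Phi:\{g\in\cM^{\fG}:Y_{\fG}(g)>c_0\}\to\cP$$
with the following property. For every $c\geq c_0$, every compact metric space $Z$ and every continuous map $\gamma:Z\to\cP$, there is a continuous map $\Gamma:Z\to\{Y_{\fG}>c\}$ such that $\Phi\circ\Gamma$ is homotopic to $\gamma$.
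\end{thmint}

Thus the role that $\Delta$ plays for the homogeneous space $\fG/\fH$ is played in cohomogeneity one by a path space of $\Delta$. In particular, we obtain

\begin{corint} \label{MAINCOR-D}
Let $M$ be a cohomogeneity one manifold of diagonal type.
\begin{itemize}
\item[a)] The functional $Y_{\fG}$ is bounded from above if and only if $\gk_-$ and $\gk_+$ lie in different components of $\Delta$.
\item[b)] If they lie in the same component and $c\geq c_0$, then both $\{g\in\cY^{\fG}:\cS(g)>c\}$ and $\{Y_{\fG}>c\}$ have at least as many components as $\pi_1(\Delta,\gk_-)$ has elements. Moreover, the singular homology of $\{Y_{\fG}>c\}$ surjects onto that of the loop space $\Omega(\Delta,\gk_-)$.
\end{itemize}
\end{corint}

We do not claim that $\Phi$ is a homotopy equivalence. Nor do we prove a Palais--Smale condition, so no existence result for Einstein metrics is asserted. \smallskip

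Two ingredients of the proof come from earlier work. The first is the principle that a degenerating homogeneous metric with controlled scalar curvature singles out a flag of subalgebras \cite{WZ,BWZ,Bo2,Gr}. The second is the use of torpedo metrics and of slowly traversed paths of positive scalar curvature metrics, due to Gromov and Lawson \cite{GL}. The new point is Proposition \ref{mainest}, which turns a lower bound for $Y_{\fG}$ into information on {\it every} principal orbit. It is proved in a conformal gauge in which the Yamabe energy controls the second fundamental form of the orbits. \smallskip

Section \ref{prel} fixes the notation and describes the complex $\Delta$. Section \ref{upper} contains the main estimate and the definition of $\Phi$. In Section \ref{lower} we build metrics with large equivariant Yamabe constant along a prescribed family of paths, and in Section \ref{mainsec} we deduce the results stated above. Appendix \ref{appA} deals with the remaining space $\cC^{\fG}$. There the answer is again positive, as a consequence of the classical description of the periodic solutions of the Yamabe equation on a cylinder.

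\section{Preliminaries on invariant metrics} \label{prel}

\subsection{The equivariant Yamabe constant} \hfill \par

Set $a:=\frac{4(n-1)}{n-2}$ and $p:=\frac{2n}{n-2}$. For an invariant metric $g$ of any volume and a smooth function $\f$, let
$$E_g(\f):=\int_M\big(a|d\f|_g^2+\scal(g)\f^2\big)\,d\!\vol_g \, .$$
If $\f$ is positive and invariant, then $E_g(\f)/\|\f\|^2_{L^p(g)}$ is the value of $\cS$ at the volume one multiple of $\f^{4/(n-2)}g$. By the usual approximation of $|\f|$ by positive functions,
\begin{equation} \label{defY}
Y_{\fG}(g)=\inf\bigg\{\frac{E_g(\f)}{\|\f\|^2_{L^p(g)}} : \f\in C^\infty(M) \text{ invariant, } \f\neq0\bigg\} \, .
\end{equation}
If $\tilde g=u^{4/(n-2)}g$ on an open set and $\f$ has compact support in that set, then
\begin{equation} \label{confinv}
E_{\tilde g}(\f)=E_g(u\f) \, , \qquad \|\f\|_{L^p(\tilde g)}=\|u\f\|_{L^p(g)} \, .
\end{equation}
The following result is needed only to pass from conformal classes to $\cY^{\fG}$.

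\begin{theorem}[\cite{HV}] \label{thmHV}
If $\fG$ has no finite orbit on $M$, then the infimum in \eqref{defY} is attained by a smooth positive invariant function. Hence every invariant metric is conformal to an element of $\cY^{\fG}$.
\end{theorem}

\subsection{Cohomogeneity one manifolds of diagonal type} \hfill \par

Let $\fG$ be compact and connected, and let $\fH\subset\fK_\pm\subset\fG$ be closed subgroups such that $\fK_\pm/\fH$ is the boundary of a disc $D_\pm$ on which $\fK_\pm$ acts orthogonally. The associated cohomogeneity one manifold is
$$M=(\fG\times_{\fK_-}D_-)\cup_{\fG/\fH}(\fG\times_{\fK_+}D_+) \, .$$

\begin{definition} \label{diagtype}
We say that $M$ is of {\it diagonal type} if
\begin{itemize}
\item[i)] $\fH$ is connected and the isotropy representation of $\fG/\fH$ is a sum of pairwise inequivalent, non-trivial, irreducible representations;
\item[ii)] $\fK_\pm\neq\fG$, and the spheres $\fK_\pm/\fH$ have positive dimension and are isotropy irreducible.
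\end{itemize}
\end{definition}

If $\fH$ is connected and of maximal rank, then (i) follows from the root space decomposition. In that case spheres $\fK_\pm/\fH$ of positive dimension are even-dimensional, and hence isotropy irreducible. \smallskip

Until the end of Section \ref{lower}, we assume that $M$ is of diagonal type. Fix an $\Ad(\fG)$-invariant inner product $Q$ on $\gg$ and decompose the orthogonal complement of $\gh$ into irreducible summands,
$$\gm=\gm_1\oplus\dots\oplus\gm_\ell \, , \qquad d_i:=\dim\gm_i \, , \qquad d:=\dim\gm=n-1 \, .$$
By (i) we have $d_i\geq2$ for all $i$. By (ii) we have $\ell\geq2$ and $\gk_\pm=\gh\oplus\gm_{i_\pm}$ for some indices $i_\pm$. The invariant metrics on $\fG/\fH$ are
$$g_v:=e^{v_1}Q|_{\gm_1}+\dots+e^{v_\ell}Q|_{\gm_\ell} \, , \qquad v\in\bR^\ell \, .$$
We write $\one:=(1,\dots,1)$ and $\omega:=\vol(\fG/\fH,g_0)$.

Let $[ijk]$ be the sum of the numbers $Q([X,X'],X'')^2$, where $X,X',X''$ run through $Q$-orthonormal bases of $\gm_i,\gm_j,\gm_k$. It is symmetric in the three indices. Let $-b_iQ$ be the restriction of the Killing form of $\gg$ to $\gm_i$, and let $\kappa_i$ be the Casimir constant of $(\gh,Q|_{\gh})$ on $\gm_i$. Since $\gm_i$ is non-trivial, $\kappa_i>0$. By \cite[Sec 1]{WZ},
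\begin{equation} \label{scalhom}
\scal(g_v)=\frac12\sum_i d_ib_ie^{-v_i}-N(v) \, , \qquad N(v):=\frac14\sum_{i,j,k}[ijk]\,e^{v_k-v_i-v_j} \, ,
\end{equation}
\begin{equation} \label{WZid}
d_ib_i=2d_i\kappa_i+\sum_{j,k}[ijk] \, .
\end{equation}

We identify the union $M^{\rm o}$ of the principal orbits with $(0,1)\times\fG/\fH$, in such a way that $s$ and $1-s$ are radial coordinates on $D_-$ and $D_+$. Since $\gm$ contains no non-zero $\fH$-fixed vector, $\partial_s$ is orthogonal to the orbits for every invariant metric $g$. Hence
$$g|_{M^{\rm o}}=h(s)^2ds^2+g_{v^g(s)}$$
for a smooth curve $v^g:(0,1)\to\bR^\ell$ and a function $h$ which is continuous and positive on $[0,1]$. The Killing fields coming from $\gm_{i_-}$ vanish at the centre of $D_-$, and the non-zero ones coming from the other summands do not. Therefore
\begin{equation} \label{ends}
e^{v^g_{i_-}(s)}=O(s^2) \, , \qquad v^g_i(s)=O(1) \ \text{ for } i\neq i_- \, , \qquad \text{as } s\to0 \, ,
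\end{equation}
and similarly as $s\to1$.

For a metric written as $dt^2+g_{v(t)}$, we set
$$L:=\frac12\bigoplus_i v_i'\Id_{\gm_i} \, , \qquad \eta:=\Tr L \, , \qquad \rho:=\exp\Big(\frac14\sum_id_iv_i\Big) \, .$$
Thus $L$ is the shape operator of the orbits, $\omega\rho^2$ is their volume and $\rho'=\frac12\eta\rho$. The Gauss and Riccati equations give
\begin{equation} \label{scalcoh}
\scal(dt^2+g_{v(t)})=\scal(g_{v(t)})-2\eta'-\eta^2-|L|^2 \, .
\end{equation}

\subsection{The simplicial complex of the principal orbit} \hfill \par

Call a subset $I\subset\{1,\dots,\ell\}$ {\it closed} if $i,j\in I$ and $[ijk]>0$ imply $k\in I$. The subalgebras between $\gh$ and $\gg$ are exactly the spaces $\gh\oplus\bigoplus_{i\in I}\gm_i$ with $I$ closed. We denote by $\langle J\rangle$ the smallest closed set containing $J$, and we consider the cone
$$\cT:=\big\{v\in\bR^\ell : v_k\leq\max(v_i,v_j) \text{ whenever } [ijk]>0\big\} \, .$$
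Equivalently, $v\in\cT$ if and only if all the sets $\{i:v_i\leq\tau\}$, $\tau\in\bR$, are closed.

For a proper non-empty closed set $I$, let $e_I\in\bR^\ell$ be the vector with entries $0$ on $I$ and $1$ elsewhere. A vector $v$ with $\min v=0$ and $\max v=1$ lies in $\cT$ if and only if it is a convex combination of the vectors $e_I$ attached to a chain of such sets. The sets with non-zero coefficient are the proper non-empty sublevel sets of $v$, and the coefficients are the gaps between consecutive values of $v$. We can therefore identify
$$\Delta=\{v\in\cT:\min v=0 \, , \ \max v=1\} \, .$$
The vertices $\gk_\pm$ correspond to $e_\pm:=e_{\{i_\pm\}}$.

For an arbitrary $v\in\bR^\ell$, define $\bar v\in\bR^\ell$ by
$$\bar v_k:=\min\big\{\tau\in\bR : k\in\langle\{i:v_i\leq\tau\}\rangle\big\} \, .$$
This imitates the subdominant ultrametric of a finite metric space. We also set
$$\sigma(v):=\max\bar v-\min\bar v \, , \qquad \cU:=\{\sigma>0\} \, , \qquad r(v):=\frac{\bar v-(\min\bar v)\one}{\sigma(v)} \quad \text{for } v\in\cU \, .$$

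\begin{lemma} \label{retr}
The following statements hold.
\begin{itemize}
\item[a)] The map $v\mapsto\bar v$ is a retraction onto $\cT$ and is $1$-Lipschitz for the maximum norm.
\item[b)] The set $\cU$ is open and $r:\cU\to\Delta$ is continuous. Both are invariant under translation by $\bR\one$, and $r(Rv)=v$ for $v\in\Delta$, $R>0$.
\item[c)] Let $A,C\geq0$. If $v\notin\cU$, $\min v\leq A$ and $v_k\leq v_i+v_j+C$ whenever $[ijk]>0$, then $\max v\leq2^\ell(A+C)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\{k:\bar v_k\leq\tau\}=\langle\{i:v_i\leq\tau\}\rangle$. So $\bar v\in\cT$, and $\bar v=v$ if $v\in\cT$. The map $v\mapsto\bar v$ preserves the componentwise order and commutes with adding multiples of $\one$, hence it is $1$-Lipschitz. This proves (a), and (b) follows.

For (c), let $J_0$ be the set of indices at which $v$ is minimal. Since $\min\bar v=\min v$, the condition $\sigma(v)=0$ means that $\langle J_0\rangle=\{1,\dots,\ell\}$. Let $J_{m+1}$ be obtained from $J_m$ by adding all $k$ such that $[ijk]>0$ for some $i,j\in J_m$. Then $J_\ell=\{1,\dots,\ell\}$. By induction on $m$, we have $v_k+C\leq2^m(A+C)$ for all $k\in J_m$.
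\end{proof}

On the cone $\cT$ the scalar curvature is positive, with a uniform bound.

\begin{lemma} \label{posT}
Let $\delta_0:=\min_id_i\kappa_i>0$. If $v\in\cT$ and $\min v=0$, then $\scal(g_v)\geq\delta_0$.
\end{lemma}

\begin{proof}
Put $x_i:=e^{v_i}$. Inserting \eqref{WZid} into \eqref{scalhom} and symmetrizing, we get
$$\scal(g_v)=\sum_i\frac{d_i\kappa_i}{x_i}+\frac1{12}\sum_{i,j,k}[ijk]\,F(x_i,x_j,x_k) \, ,$$
where
$$F(x,y,z):=\frac2x+\frac2y+\frac2z-\frac{x}{yz}-\frac{y}{xz}-\frac{z}{xy} \, .$$
If $[ijk]>0$, then the maximum of $x_i,x_j,x_k$ is attained at least twice, because $v\in\cT$. For $x\leq y$ we have $F(x,y,y)=\frac4y-\frac{x}{y^2}>0$. So the second sum is non-negative. The first one is at least $\delta_0$, because some $x_i$ equals $1$.
\end{proof}

\section{The path of a conformal class} \label{upper}

\subsection{A conformal gauge} \hfill \par

Given an invariant metric $g$ on $M$, consider on $M^{\rm o}$ the conformal metric
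$$\tilde g:=\Big(\sum_id_ie^{-v^g_i}\Big)\,g \, .$$
By \eqref{ends}, the conformal factor is bounded from below by a positive multiple of $s^{-2}$ near $s=0$, and by a positive multiple of $(1-s)^{-2}$ near $s=1$. Both ends are therefore at infinite $\tilde g$-distance. Passing to arc length, we can write
\begin{equation} \label{gauge}
\tilde g=dt^2+g_{v(t)} \, , \quad t\in\bR \, , \qquad \sum_id_ie^{-v_i(t)}=1 \, .
\end{equation}
At corresponding parameters, $v(t)$ and $v^g(s)$ differ by a multiple of $\one$. Since $d_i\geq2$, the normalization gives
\begin{equation} \label{minv}
\log2\leq\min v(t)\leq\log d \, .
\end{equation}
In the rest of this section, $L$, $\eta$ and $\rho$ refer to $\tilde g$.

\begin{lemma} \label{energy}
Let $b:=\max_ib_i$. For every $\psi\in C_c^\infty(\bR)$,
$$\frac1\omega E_{\tilde g}(\psi/\rho)\leq\int_{\bR}\bigg(16\,\psi'^2+\Big(\frac b2-N(v)-\frac{|L|^2}{2(d-1)}\Big)\psi^2\bigg)dt \, .$$
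\end{lemma}

\begin{proof}
Let $\f:=\psi/\rho$. By \eqref{scalcoh} and an integration by parts,
$$\frac1\omega E_{\tilde g}(\f)=\int_{\bR}\Big(a\f'^2+4\eta\f\f'+\big(\eta^2-|L|^2+\scal(g_v)\big)\f^2\Big)\rho^2\,dt \, .$$
We substitute $\rho\f'=\psi'-\frac12\eta\psi$ and $a=4+\frac4{d-1}$, and obtain
\begin{equation} \label{Epsi}
\frac1\omega E_{\tilde g}(\f)=\int_{\bR}\bigg(a\psi'^2-\frac{4\eta\psi\psi'}{d-1}+\Big(\frac{\eta^2}{d-1}-|L|^2+\scal(g_v)\Big)\psi^2\bigg)dt \, .
\end{equation}

The general inequality $\eta^2\leq d\,|L|^2$ does not determine the sign of $\frac{\eta^2}{d-1}-|L|^2$, but the gauge improves it. Let $q:=\bigoplus_ie^{-v_i}\Id_{\gm_i}$. By \eqref{gauge} we have $\Tr q=1$, and differentiating gives $\Tr(qL)=0$. By \eqref{minv} we have $|q|^2\leq\frac12\Tr q=\frac12$. Therefore
\begin{equation} \label{trace}
\eta^2=\Big(\Tr\big((\Id-|q|^{-2}q)L\big)\Big)^2\leq\big(d-|q|^{-2}\big)|L|^2\leq(d-2)|L|^2 \, .
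\end{equation}
It follows that
$$\frac{\eta^2}{d-1}-|L|^2\leq-\frac{|L|^2}{d-1} \, , \qquad 4|\eta\psi\psi'|\leq\frac12|L|^2\psi^2+8(d-2)\psi'^2 \, .$$
Finally $a\leq8$, and $\scal(g_v)\leq\frac b2-N(v)$ by \eqref{scalhom} and \eqref{gauge}. Inserting these bounds into \eqref{Epsi} proves the claim.
\end{proof}

\subsection{The main estimate} \hfill \par

\begin{prop} \label{mainest}
There exists $C>0$, depending only on $(\fG,\fH,Q)$, with the following property. If $Y_{\fG}(g)>0$, then the curve $v$ in \eqref{gauge} satisfies, for every $t_0\in\bR$:
\begin{itemize}
\item[a)] $v_k(t_0)\leq v_i(t_0)+v_j(t_0)+C$ whenever $[ijk]>0$;
\item[b)] $Y_{\fG}(g)\leq C\exp(\max v(t_0))$.
\end{itemize}
\end{prop}

\begin{proof}
The positive constants $C_1,C_2,C_3$ below depend only on $(\fG,\fH,Q)$. Let $I:=[t_0-1,t_0+1]$. Choose a smooth function $\psi:\bR\to[0,1]$ which equals $1$ on $I$, is supported in $[t_0-3,t_0+3]$ and satisfies $|\psi'|\leq1$. By \eqref{defY} and \eqref{confinv},
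$$E_{\tilde g}(\psi/\rho)\geq Y_{\fG}(g)\,\|\psi/\rho\|^2_{L^p(\tilde g)}\geq Y_{\fG}(g)\Big(\omega\int_I\rho^{2-p}\,dt\Big)^{2/p} \, .$$
Together with Lemma \ref{energy}, this gives
\begin{equation} \label{three}
\frac{Y_{\fG}(g)}{\omega}\Big(\omega\int_I\rho^{2-p}\,dt\Big)^{2/p}+\int_IN(v)\,dt+\frac1{2(d-1)}\int_I|L|^2\,dt\leq C_1:=64+3b \, .
\end{equation}
The three terms on the left are non-negative, so each of them is at most $C_1$.

Since $|L|^2=\frac14\sum_id_iv_i'^2$, the bound on the third term and the Cauchy--Schwarz inequality give
\begin{equation} \label{osc}
|v_i(t)-v_i(t_0)|\leq C_2 \qquad \text{for all } t\in I \text{ and all } i \, .
\end{equation}
The bound on the second term provides $t_1\in I$ with $N(v(t_1))\leq C_1$. Hence
$$v_k(t_1)-v_i(t_1)-v_j(t_1)\leq\log\big(4C_1/[ijk]\big) \qquad \text{whenever } [ijk]>0 \, ,$$
and (a) follows from \eqref{osc}. Finally, since $\frac2p(p-2)=\frac4n$, the bound on the first term and \eqref{osc} give
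$$Y_{\fG}(g)\leq C_3\,\rho(t_0)^{4/n}=C_3\exp\Big(\frac1n\sum_id_iv_i(t_0)\Big) \, .$$
All the $v_i$ are positive and $\sum_id_i<n$, so (b) follows.
\end{proof}

\begin{corollary} \label{avoid}
There exists $c_0>0$ such that, if $Y_{\fG}(g)>c_0$, then $v^g(s)\in\cU$ for all $s\in(0,1)$.
\end{corollary}

\begin{proof}
Suppose that $Y_{\fG}(g)>0$ and $v^g(s)\notin\cU$ for some $s$. Then $v(t_0)\notin\cU$ at the corresponding parameter $t_0$. By \eqref{minv}, Proposition \ref{mainest}(a) and Lemma \ref{retr}(c), we have $\max v(t_0)\leq2^\ell(\log d+C)$. By Proposition \ref{mainest}(b), we conclude that $Y_{\fG}(g)\leq c_0:=C\exp\big(2^\ell(\log d+C)\big)$.
\end{proof}

\subsection{The map $\Phi$} \hfill \par

For an invariant metric $g$ with $Y_{\fG}(g)>c_0$, Corollary \ref{avoid} allows us to define
\begin{equation} \label{defPhi}
\Phi(g)(s):=r(v^g(s)) \ \text{ for } 0<s<1 \, , \qquad \Phi(g)(0):=e_- \, , \qquad \Phi(g)(1):=e_+ \, .
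\end{equation}
We endow $\cP$ with the topology of uniform convergence.

\begin{prop} \label{Phicont}
Formula \eqref{defPhi} defines a continuous map $\Phi:\{Y_{\fG}>c_0\}\to\cP$, and $\Phi(g)$ depends only on the conformal class of $g$.
\end{prop}

\begin{proof}
An invariant conformal change adds a multiple of $\one$ to $v^g(s)$, and this does not affect $r$. Next, if $e^{-\epsilon}g\leq g'\leq e^{\epsilon}g$, then
\begin{equation} \label{close}
\|v^{g'}(s)-v^g(s)\|_\infty\leq\epsilon \qquad \text{for all } s\in(0,1) \, .
\end{equation}
Fix $g$ and let $\tau(s):=-v^g_{i_-}(s)$, which tends to $+\infty$ as $s\to0$. By \eqref{ends} and \eqref{close},
$$v^{g'}(s)+\tau(s)\one=\tau(s)e_-+O(1) \qquad \text{as } s\to0 \, ,$$
uniformly for $e^{-1}g\leq g'\leq eg$. Since $\tau(s)e_-\in\cT$ for small $s$, Lemma \ref{retr} gives
$$r(v^{g'}(s))=e_-+O(\tau(s)^{-1})$$
with the same uniformity. The same argument applies as $s\to1$. In particular $\Phi(g)\in\cP$.

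Let now $g'\to g$. By \eqref{close} and the continuity of $r$ on the open set $\cU$, we have $\Phi(g')\to\Phi(g)$ uniformly on compact subsets of $(0,1)$. By the uniform estimates at the two ends, the convergence is uniform on $[0,1]$.
\end{proof}

\section{Collapsing along a prescribed path} \label{lower}

The aim of this section is to prove the following

\begin{prop} \label{lift}
Let $Z$ be a compact metric space, $z\mapsto\gamma_z$ a continuous map $Z\to\cP$, and $c\geq c_0$. There is a continuous family $(g^z)_{z\in Z}$ of invariant metrics on $M$ such that $Y_{\fG}(g^z)>c$ for all $z$, and $z\mapsto\Phi(g^z)$ is homotopic to $z\mapsto\gamma_z$.
\end{prop}

The metrics consist of two caps joined by a neck. They depend on a parameter $R>2$, which measures the collapse, and on the length $T$ of the neck, which is chosen after $R$.

\subsection{The caps} \hfill \par

We drop the subscript $\pm$ and write $\gk=\gh\oplus\gm_\iota$ and $k:=d_\iota$. Notice that $2\leq k\leq d-2$. Since $\fK/\fH$ is isotropy irreducible, $Q|_{\gm_\iota}$ is a round metric on this sphere. Since $k\geq2$, the disc $D$ carries a {\it torpedo metric} (see \cite{GL}), that is, a smooth rotationally symmetric metric
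$$g_D=dt^2+x(t)\,Q|_{\gm_\iota}$$
of positive scalar curvature, with $0\leq x\leq1$ and $x=1$ near $\partial D$. We fix it once and for all, and we consider on $\fG\times_{\fK}D$ the metric
\begin{equation} \label{cap}
dt^2+x(t)\,Q|_{\gm_\iota}+e^R\sum_{i\neq\iota}Q|_{\gm_i} \, .
\end{equation}
This is the connection metric on the associated bundle $\fG\times_{\fK}D\to\fG/\fK$, with totally geodesic fibre $(D,g_D)$, base metric $e^RQ|_{\gk^\perp}$ and principal connection $\gk^\perp$. In particular, it is smooth (see \cite[Thm 9.59]{Bes}). By O'Neill's formula, its scalar curvature is
$$\scal(g_D)+e^{-R}\scal(\fG/\fK,Q)-e^{-2R}|A|^2 \, ,$$
where $A$ is the O'Neill tensor for $R=0$. Hence there is $\delta_1>0$ such that, for all large $R$, both caps have scalar curvature at least $\delta_1$. Near the boundary, \eqref{cap} is the product $dt^2+g_{Re_\pm}$.

\subsection{The neck} \hfill \par

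After a homotopy, we may assume that $\gamma_z=e_-$ on $[0,\frac14]$ and $\gamma_z=e_+$ on $[\frac34,1]$ for all $z$. We extend $\gamma_z$ to $\bR$ by these constants. By Lemma \ref{posT}, $\scal(g_v)\geq\delta_0$ for $v$ in the compact set $R\Delta$.

Let $w_z$ be the convolution of $R\gamma_z$ with a mollifier which is supported in $(-\frac18,\frac18)$ and does not depend on $z$. The family $(\gamma_z)$ is equicontinuous. So, if the support is small enough, for all $z$ and $s$ we have
\begin{equation} \label{moll}
\|w_z(s)-R\gamma_z(s)\|_\infty\leq1 \, , \qquad \scal(g_{w_z(s)})\geq\tfrac12\delta_0 \, .
\end{equation}
The map $z\mapsto w_z$ is continuous in the $C^\infty$-topology. Moreover, $w_z=Re_-$ near $s=0$ and $w_z=Re_+$ near $s=1$.

For a positive integer $T$, we consider the metric
\begin{equation} \label{neck}
dt^2+g_{w_z(t/T)} \qquad \text{on } [0,T]\times\fG/\fH \, .
\end{equation}
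Here $|L|=O(T^{-1})$ and $\eta'=O(T^{-2})$, uniformly in $z$ and $t$. By \eqref{scalcoh} and \eqref{moll}, we can fix $T$ so large that, for all $z$, the metric \eqref{neck} has scalar curvature at least $\frac14\delta_0$ and satisfies $|\eta|\leq1$. Since $\gamma_z(s)$ has non-negative entries and one of them equals $1$, we also have
\begin{equation} \label{bigvol}
\rho^2\geq e^{R-d/2} \qquad \text{along the neck.}
\end{equation}

The caps and the neck glue to a smooth invariant metric on
$$(\fG\times_{\fK_-}D_-)\cup\big([0,T]\times\fG/\fH\big)\cup(\fG\times_{\fK_+}D_+) \, .$$
We identify this manifold with $M$ by an equivariant diffeomorphism which only reparametrizes the orbit space and does not depend on $z$. We call $g^z$ the resulting metric on $M$. For large $R$ we have
\begin{equation} \label{scalpos}
\scal(g^z)\geq\delta:=\min(\tfrac14\delta_0,\delta_1) \, ,
\end{equation}
and $\delta$ is independent of $R$, $T$ and $z$.

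\subsection{The Yamabe constant of the collapsed metrics} \hfill \par

\begin{lemma} \label{sob}
There is $C'>0$, independent of $R$, $T$ and $z$, such that every smooth invariant function $\f$ satisfies
$$\|\f\|^2_{L^p(g^z)}\leq C'e^{-2R/n}\int_M\big(|d\f|^2+\f^2\big)\,d\!\vol_{g^z} \, .$$
\end{lemma}

\begin{proof}
We cut $M$ into the two caps and the pieces $[j,j+1]\times\fG/\fH$, $0\leq j<T$, of the neck. Since $\frac2p<1$, the square of the $L^p$-norm on $M$ is at most the sum of the squares of the $L^p$-norms on the pieces. It is therefore enough to prove the inequality on each piece.

On a cap, $\f$ is determined by a radial function on $(D,g_D)$ with the same $|d\f|$. The integral of an invariant function over the cap is $\Lambda$ times its integral over $D$, where
$$\Lambda=e^{R(d-k)/2}\vol(\fG/\fK,Q)\geq e^R\vol(\fG/\fK,Q) \, .$$
Since $\dim D<n$, the space $W^{1,2}(D,g_D)$ embeds continuously into $L^p(D,g_D)$. Multiplying the measure by $\Lambda$ multiplies the constant in the squared Sobolev inequality by $\Lambda^{2/p-1}=\Lambda^{-2/n}$. This proves the claim on the caps.

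On a piece of the neck, $\f$ is a function of $t\in[j,j+1]$ and the measure is $\omega\rho^2dt$. Since $|\eta|\leq1$, this measure lies between $e^{-1}\Lambda\,dt$ and $e\Lambda\,dt$, where now $\Lambda:=\omega\rho(j)^2$. By \eqref{bigvol}, $\Lambda\geq\omega e^{R-d/2}$. The claim follows in the same way from the embedding $W^{1,2}(0,1)\subset L^p(0,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
By \eqref{defY}, \eqref{scalpos} and Lemma \ref{sob},
$$Y_{\fG}(g^z)\geq\frac{\min(a,\delta)}{C'}\,e^{2R/n} \qquad \text{for all } z\in Z \, .$$
This exceeds $c$ if $R$ is large enough.

On the caps, the orbit metric is $g_v$ with $v=(\log x)\one+(R-\log x)e_\pm$, and so $r(v)=e_\pm$. Hence, up to a reparametrization which does not depend on $z$, the path $\Phi(g^z)$ is $r\circ w_z$ preceded and followed by constant paths. The function $\sigma$ is $2$-Lipschitz and $\sigma(R\gamma_z(s))=R>2$. By \eqref{moll}, the segment from $w_z(s)$ to $R\gamma_z(s)$ therefore lies in $\cU$. Thus
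$$r\big((1-\theta)w_z+\theta R\gamma_z\big) \, , \qquad \theta\in[0,1] \, ,$$
is a homotopy in $\cP$ from $r\circ w_z$ to $\gamma_z$, and it is continuous in $z$.
\end{proof}

\section{Proof of the main results} \label{mainsec}

\begin{proof}[Proof of Theorem \ref{MAIN-A}]
Since the action is not transitive, there is a non-constant smooth invariant function $f$ on $M$. Let $z\mapsto g^z$ be a continuous map from a sphere $S^m$, $m\geq0$, to $\{\cS>c\}$. The invariant metrics form a convex cone, so after normalizing the volume we can extend it to a continuous map from the closed ball $B^{m+1}$ to $\cM^{\fG}$. For $0<A<\lambda$ and $\theta\in[0,1]$, set
$$\f_\theta:=1+\theta A\lambda^{-1}\sin(\lambda f) \, ,$$
and let $g^{z,\theta}$ be the volume one multiple of $\f_\theta^{4/(n-2)}g^z$. An integration by parts gives
$$\int_M\cos(2\lambda f)\,|df|^2\,d\!\vol_{g^z}=-\frac1{2\lambda}\int_M\sin(2\lambda f)\,\operatorname{div}(\nabla f)\,d\!\vol_{g^z}=O(\lambda^{-1}) \, .$$
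Hence, for fixed $A$ and uniformly in $(z,\theta)$,
$$\cS(g^{z,\theta})=\frac{E_{g^z}(\f_\theta)}{\|\f_\theta\|_{L^p(g^z)}^2}=\cS(g^z)+\frac a2\,\theta^2A^2\int_M|df|^2\,d\!\vol_{g^z}+O(\lambda^{-1}) \, .$$
The integral has a positive lower bound on $B^{m+1}$, and $\cS(g^z)-c$ has a positive lower bound on $S^m$. Choosing first $A$ and then $\lambda$ large, we get $\cS(g^{z,\theta})>c$ on $(S^m\times[0,1])\cup(B^{m+1}\times\{1\})$. So the given map is null-homotopic in $\{\cS>c\}$. The same formula, applied to a single metric, shows that this set is not empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN-C}]
We take $c_0$ from Corollary \ref{avoid} and $\Phi$ from Proposition \ref{Phicont}. Given $\gamma$, we let $\Gamma(z)$ be the volume one multiple of the metric $g^z$ of Proposition \ref{lift}. Rescaling changes neither $Y_{\fG}$ nor $\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MAINCOR-D}]
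If $\gk_-$ and $\gk_+$ lie in different components of $\Delta$, then $\cP$ is empty. So is the domain of $\Phi$, that is, $Y_{\fG}\leq c_0$. Otherwise, Theorem \ref{MAIN-C} with $Z$ a point shows that $\{Y_{\fG}>c\}$ is non-empty for all $c$. This proves (a).

Assume now that $\cP\neq\emptyset$. Then $\cP$ is homotopy equivalent to $\Omega(\Delta,\gk_-)$. Since $\Delta$ is a finite complex, the path components of $\cP$ are open, and they are in bijection with $\pi_1(\Delta,\gk_-)$. Their preimages under $\Phi$ partition $\{Y_{\fG}>c\}$ into open sets, all of which are non-empty by Theorem \ref{MAIN-C}. Since $\fK_\pm\neq\fG$, there are no finite orbits. By Theorem \ref{thmHV} and the conformal invariance of $\Phi$, each of these open sets meets
$$\cY^{\fG}\cap\{Y_{\fG}>c\}=\{g\in\cY^{\fG}:\cS(g)>c\} \, .$$
This proves the bound on the number of components of both sets. Finally, every singular homology class of $\cP$ comes from a compact subset $Z\subset\cP$. Applying Theorem \ref{MAIN-C} to the inclusion of $Z$ shows that the class lies in the image of $H_*(\{Y_{\fG}>c\})$ under $\Phi_*$.
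\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN-B}]
More generally, let $\ell\geq2$ and $d_1,\dots,d_\ell\geq2$. Let $\fG:=\prod_i\fSO(d_i+1)$ act on
\begin{equation} \label{prodsph}
M:=S^{d_1+d_2+1}\times S^{d_3}\times\dots\times S^{d_\ell} \, ,
\end{equation}
where the first factor is the unit sphere of $\bR^{d_1+1}\oplus\bR^{d_2+1}$. Then $\fH=\prod_i\fSO(d_i)$. The group $\fK_-$, resp. $\fK_+$, is obtained from $\fH$ by enlarging the first factor to $\fSO(d_1+1)$, resp. the second factor to $\fSO(d_2+1)$. The summand $\gm_i$ is the standard representation of the $i$-th factor of $\fH$, so $M$ is of diagonal type.

All the constants $[ijk]$ vanish, and hence every subset of $\{1,\dots,\ell\}$ is closed. Thus $\Delta$ is the barycentric subdivision of the boundary of an $(\ell-1)$-simplex, and $\Delta\cong S^{\ell-2}$. For $(d_1,d_2,d_3)=(2,2,n-5)$ the complex $\Delta$ is a circle, and the claim follows from Corollary \ref{MAINCOR-D}(b).
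\end{proof}

\begin{example}
Consider again the manifolds \eqref{prodsph}. For $\ell=2$, the functional $Y_{\fG}$ is bounded from above. For $\ell\geq4$, its high superlevel sets have non-zero homology in every degree divisible by $\ell-3$, as $\Omega S^{\ell-2}$ does.
\end{example}

\begin{example}
The conclusion of Theorem \ref{MAIN-B} also occurs for simple groups. Let $\fG=\fSU(4)$, let $\fH$ be a maximal torus and let each of $\fK_\pm$ be generated by $\fH$ and a root subgroup $\fSU(2)$. Then $\dim M=13$. The intermediate subalgebras correspond to the non-trivial partitions of a set with four elements, so $\Delta$ is a connected graph with $13$ vertices and $18$ edges. Its fundamental group is free of rank $6$, and Corollary \ref{MAINCOR-D}(b) applies.
\end{example}

\appendix

\section{Metrics of constant scalar curvature} \label{appA}

We finally answer the question for the space $\cC^{\fG}$. Here the high energy levels can be disconnected because of the non-minimizing solutions of the Yamabe equation on $S^1\times S^{n-1}$, which were studied by Kobayashi \cite{Ko} and Schoen \cite{Sc}. We recall the part of their analysis that we need.

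\begin{prop}
Let $\fG=\fSO(3)$ act on the second factor of $M=S^1\times S^2$. Then the set $\{g\in\cC^{\fG}:\cS(g)>c\}$ is disconnected for all large $c$.
\end{prop}

\begin{proof}
For $c>0$, rescaling identifies this set with the space $X$ of invariant metrics with scalar curvature $6$ and volume greater than $\nu:=(c/6)^{3/2}$. Such a metric has the form $dt^2+f(t)^2g_{S^2}$, with $t\in\bR/\Lambda\bZ$, $f>0$ and
$$2ff''+f'^2-1+3f^2=0 \, .$$
The quantity $\mu:=f(1-f'^2-f^2)$ is constant, and both $\mu$ and $\Lambda$ depend continuously on the metric. At a minimum of $f$ we have $3f^2\leq1$. Hence $0<\mu\leq\mu_*:=\frac{2}{3\sqrt3}$, with equality if and only if $f\equiv\frac1{\sqrt3}$.

For $0<\mu<\mu_*$, the function $f$ oscillates between the two positive roots $f_-<f_+$ of $y-y^3=\mu$. Its minimal period $P(\mu)$ is continuous in $\mu$, and the volume of one period is
$$V(\mu)=8\pi\int_{f_-}^{f_+}\frac{y^2\,dy}{\sqrt{1-y^2-\mu/y}} \, .$$
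The linearization of the equation at the constant solution is $u''+3u=0$. So, as $\mu\to\mu_*$, we have $P(\mu)\to\frac{2\pi}{\sqrt3}$ and $V(\mu)\to V_*:=\frac{8\pi^2}{3\sqrt3}$. On the other hand, Fatou's Lemma gives $\liminf_{\mu\to0}V(\mu)\geq2\pi^2>V_*$.

If $\nu$ is large, there is an integer $k$ with $kV_*<\nu<2\pi^2k$. Let $\cA\subset X$ be the set of metrics with $\mu<\mu_*$ and $\Lambda=kP(\mu)$. It is non-empty, as one sees by taking $\mu$ small. It is open, because $\Lambda/P(\mu)$ is continuous and integer-valued on $\{\mu<\mu_*\}$. For the same reason, a limit of elements of $\cA$ either lies in $\cA$ or has $\mu=\mu_*$. In the second case its volume would be $kV_*<\nu$, so $\cA$ is closed in $X$. Finally $\cA\neq X$, because $X$ contains all sufficiently long product metrics.
\end{proof}

\end{document}
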